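\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Hyp}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bmix}{\mathbf{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cn}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}
\title{A short proof of Kan's strengthening\\ of the Bourgain--Kontorovich theorem}
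\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kan proved that if the continued fractions over a finite alphabet form a set of Hausdorff dimension $\delta>11/14$, then almost every admissible integer is the denominator of a finite continued fraction over this alphabet. This covers the alphabet $\{1,2,3,4\}$. We give a short proof, with the same error term and the same multiplicity bound. One bilinear estimate, with one choice of parameters, handles all the minor arcs. The major arcs are handled without transfer operators or orbital counting. One further lemma extends the theorem to $\delta>3/4$.

\noindent\textbf{Bibliography:} 19 titles.

\noindent\textbf{Key words and phrases:} continued fraction, exponential sum, Zaremba's conjecture, lattice.
\end{abstract}

\section{History of the problem}

Fix a finite alphabet $\A\subset\N$ and consider the continued fractions
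$$
[d_1,\ldots,d_k]=\cfrac{1}{d_1+{\atop\ddots\,\displaystyle{+\cfrac{1}{d_k}}}},\qquad d_1,\ldots,d_k\in\A .
$$
Their reduced denominators form a set $\D_\A$, and we put $\D_\A(N)=\D_\A\cap[1,N]$. The \emph{multiplicity} of $d$ is the number of such rationals with denominator $d$.

\begin{Hyp}[Zaremba \cite{Zar}]
If $\A=\{1,\ldots,A\}$ and $A$ is large enough, then $\D_\A=\N$.
\end{Hyp}

An integer is \emph{admissible} if modulo every $q$ it is congruent to an element of $\D_\A$. Write $\mathfrak A_\A$ for the set of admissible integers, and $\delta=\delta_\A$ for the Hausdorff dimension of the set of infinite continued fractions over $\A$.

\begin{Th}[Bourgain and Kontorovich \cite{BK}]
Let $\delta>307/312$. Then, as $N\to\infty$,
\begin{equation}\label{prop}
|\D_\A(N)|\gg N .
\end{equation}
Moreover, there are $\widetilde\D_\A\subseteq\D_\A$ and $c=c(\A)>0$ such that
\begin{equation}\label{dens}
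\frac{|\widetilde\D_\A\cap[N/2,N]|}{|\mathfrak A_\A\cap[N/2,N]|}=1+O\bigl(e^{-c\sqrt{\log N}}\bigr),
\end{equation}
and the elements of $\widetilde\D_\A\cap[N/2,N]$ have multiplicity
\begin{equation}\label{mult}
\gg N^{2\delta-1.001}.
\end{equation}
\end{Th}

The threshold was lowered to $5/6$ by Frolenkov and Kan \cite{FK} for (\ref{prop}), and by Huang \cite{Hu} for (\ref{dens}) and (\ref{mult}). Kan reached $4/5$ in \cite{K3} and $11/14$ in \cite{K4}. He later refined the method to obtain $0.7807\ldots$ in \cite{K5} and $0.7748\ldots$ in \cite{K21}. The last value is the smallest that we have found in the literature. A power saving in (\ref{dens}) for $\A=\{1,\ldots,5\}$ is given in \cite{MOW}. The recent preprints of Shkredov \cite{Sh} and Zhang \cite{Zh} announce Conjecture 1.1 with a large absolute $A$; they do not treat small alphabets.

\section{Main results of the paper}

We give a new proof of the two main theorems of \cite{K4}.

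\begin{Th}\label{T1}
If $\delta>11/14$, then (\ref{prop}) holds.
\end{Th}

\begin{Th}\label{T2}
If $\delta>11/14$, then (\ref{dens}) and (\ref{mult}) hold.
\end{Th}

Section \ref{gen}, which is not needed for these two theorems, yields a little more.

\begin{Th}\label{T3}
Formulas (\ref{prop})--(\ref{mult}) hold whenever $\delta>3/4$.
\end{Th}

\begin{Rem}
The alphabets $\{1,2,3,4\}$ and $\{1,2,3,5\}$ have dimensions about $0.789$ and $0.771$; see \cite{Je}. So Theorems \ref{T1} and \ref{T2} apply to the first, and Theorem \ref{T3} to both.
\end{Rem}

\begin{Rem}
The argument is shorter than the earlier ones for three reasons.

First, we sum over all words of a given size with a smooth weight. No multiscale product ensemble has to be built.

Second, the near-coincidences left by the Cauchy--Schwarz inequality are indexed by the short vectors of one planar lattice, and we bound their number on average. This replaces the case analysis in \cite{K4}.

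Third, the major arcs are controlled by an explicit word inserted in the middle. Long runs of one letter let us adjust its size and its residues separately. This replaces the congruence counting theorem of \cite{BGS} and the special set extracted from it in \cite{BK,Hu}.

Theorem \ref{T1} uses only Hensley's estimate (\ref{hens}). Theorem \ref{T2} also uses strong approximation and expansion (Theorem \ref{super}), on which the earlier proofs depend as well.
\end{Rem}

\section{Notation}

Throughout, $\delta>3/4$, the number $\varepsilon\in(0,10^{-4}]$ is fixed, $\sigma=(1-4\varepsilon)\delta<1$, and $N$ is large. Implied constants, and the positive constants $c,C$, depend at most on $\A$ and $\varepsilon$. We write $\PP$ for probability and $\E$ for expectation, and put
$$
e(x)=e^{2\pi ix},\qquad F(x)=\Bigl(\frac{\sin\pi x}{\pi x}\Bigr)^2,\qquad
c_q(n)=\sum_{\substack{a\bmod q\\ \gcd(a,q)=1}}e(an/q).
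$$
The functions $F(x)$ and $\max(0,1-|x|)$ are Fourier transforms of each other.

For planar vectors, $s\wedge v=s_1v_2-s_2v_1$, $e_2=(0,1)^T$, and $\|v\|$ is the distance from $v$ to $\Z^2$ in the maximum norm. A vector $s\in\Z^2$ is \emph{primitive modulo $q$} if $\gcd(s_1,s_2,q)=1$. For such $s$ put
$$
\Lambda_q(s)=\{t\in\Z^2:\ t\wedge s\equiv0\pmod q\}=\Z s+q\Z^2 .
$$
This lattice has covolume $q$. For a planar lattice $\Lambda$, let $\mu(\Lambda)$ be the length of a shortest nonzero vector, and put
$$
f(\Lambda)=\sqrt{\operatorname{covol}\Lambda}\,/\,\mu(\Lambda).
$$

\section{Acknowledgement of sources}

The circle method framework is that of Bourgain and Kontorovich \cite{BK}. It includes the bilinear structure, the Poisson summation, the triangular cutoff and the singular series. Averaging over all frequencies of a dyadic range at once follows \cite{FK,Hu,K3}; the inequality used is a form of the double large sieve \cite{BI}. The special factor is placed in the middle of the word as in \cite{Hu}.

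From Kan \cite{K3,K4} we take the idea behind Lemmas \ref{count} and \ref{joint}: a prefix controls the slope and a suffix controls the residue. Up to normalization, the vector $t$ of Section \ref{basis} is his pair $(t,T)$, and a version of the congruence $t\wedge v\equiv0$ appears in \cite{K5}. Lemma \ref{marg} adapts the contraction argument of Eskin and Margulis \cite{EM}.

\section{Basic properties of the ensemble}\label{ens}

For a word $w=d_1\ldots d_k$ over $\A$ put
$$
g_w=\begin{pmatrix}0&1\\1&d_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&d_k\end{pmatrix},\qquad \widetilde w=g_we_2 .
$$
The coordinates of $\widetilde w$ are the numerator and the denominator of the reduced fraction $[w]=[d_1,\ldots,d_k]\in[0,1]$. The denominator is the continuant $\cn w$. The empty word is allowed and gives $0/1$. Each fraction comes from at most two words. Reversing a word transposes its matrix. We use the standard inequalities
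\begin{equation}\label{cont}
\cn w\cn{w'}\le\cn{ww'}\le2\cn w\cn{w'},\qquad \bigl|[ww']-[w]\bigr|\le\cn w^{-2}.
\end{equation}
Let $W(R)=\{w:\cn w\le R\}$. Hensley's estimate (\cite{He}; see \cite[\S1.1]{BK}) states that
\begin{equation}\label{hens}
|W(R)|\asymp R^{2\delta}\qquad(R\ge1).
\end{equation}

To \emph{cut $w$ at level $P\ge1$} is to write $w=w'w''$, where $w'$ is the shortest prefix with $\cn{w'}\ge P$, or $w'=w$ if there is none. Then $\cn{w'}\ll P$. If $w\in W(R)$ and $P\le R$, then $w''\in W(R/P)$. Cutting from the right is defined symmetrically. Let $\U(P)$ be the set of words with continuant at least $P$ whose proper prefixes all have continuant less than $P$.

\begin{Le}\label{count}
Let $R\ge1$.

(i) If $1\le K\le R^2$ and $I$ is an interval of length $\ll1/K$, then $[w]\in I$ for $\ll R^{2\delta}K^{-\delta}$ words $w\in W(R)$.

(ii) If $s$ is primitive modulo $q$, then $\widetilde w\in\Lambda_q(s)$ for $\ll R^{2\delta}\min(q,R^2)^{-\delta}$ words $w\in W(R)$.
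\end{Le}

Proof. (i) Cut $w=w'w''$ at level $P=\sqrt K$. By (\ref{cont}), $[w']$ is within $1/K$ of $I$. Distinct fractions with denominators $\ll P$ are $\gg1/K$ apart. So there are $O(1)$ choices for $w'$, and by (\ref{hens}) there are $\ll(R/P)^{2\delta}$ choices for $w''$.

(ii) Cut $w=w'w''$ from the right at level $P=\min(\sqrt q,R)$. There are $\ll(R/P)^{2\delta}$ choices for $w'$. Once $w'$ is fixed, the vector $\widetilde{w''}$ lies in the lattice $g_{w'}^{-1}\Lambda_q(s)$ of covolume $q$. Distinct possible values of $[w'']$ therefore differ by $\gg q/P^2\ge1$, which leaves $O(1)$ choices for $w''$. The lemma is proved.

\medskip
By (\ref{hens}) there is $C_0$ such that, for all $R\ge1$, there are $\gg R^{2\delta}$ words with $2R\le\cn w\le C_0R$. Fix a smooth function $0\le\varphi\le1$, supported in $[1,2C_0]$ and equal to $1$ on $[2,C_0]$. Put
$$
X=N^{3/4},\qquad Y=N^{1/4-\varepsilon}.
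$$
Let $x$ and $y$ be independent random words, with probabilities proportional to $\varphi(\cn x/X)$ and $\varphi(\cn y/Y)$. The normalizing sums are $\asymp X^{2\delta}$ and $\asymp Y^{2\delta}$. Our ensemble consists of the words $xhy$, where for now $h$ is any fixed word with $\cn h\asymp N^\varepsilon$. Thus $\cn{xhy}\asymp N$. Put
$$
S_h(\theta)=\E\,e\bigl(\theta\cn{xhy}\bigr).
$$

\section{Basis of the proof of formulas (\ref{prop})--(\ref{mult})}\label{basis}

Let $Q,K\in\{1,2,4,\ldots\}$ and $QK\le\sqrt N$. Let $P_{Q,K}$ consist of the points $\theta=a/q+\beta$ with
$$
Q\le q<2Q,\quad q\le\sqrt N,\quad 0\le a<q,\quad\gcd(a,q)=1,\quad K\le\max(1,N|\beta|)<2K .
$$
Integration over $P_{Q,K}$ means summation over $q,a$ and integration over $\beta$. By Dirichlet's theorem these sets cover $\mathbb R/\Z$. For all $Q$ and $K$ we take
\begin{equation}\label{MR}
M=Q^{3/2}K,\qquad R=X/M\ge N^{1/4}Q^{-1/2}\ge\sqrt K .
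\end{equation}

Since $\cn x\ge X\ge M$, cutting at level $M$ gives $x=x'z$ with $x'\in\U(M)$ and $R/C\le\cn z\le CR$, for some $C\ge2C_0$. Choose $(z,y)$ uniformly among all pairs with
$$
R/C\le\cn z\le CR,\qquad Y\le\cn y\le2C_0Y ,
$$
and put $v=g_zg_hg_ye_2$. There are $\asymp(RY)^{2\delta}$ such pairs. The random vector $v$ is primitive, and $0\le v_1\le v_2\asymp N/M$.

\begin{Le}\label{joint}
Let $s$ be primitive modulo $r\le\sqrt N$, and let $I$ be an interval of length $\ll1/K$. Then
$$
\PP\bigl(v\in\Lambda_r(s)\bigr)\ll r^{-\sigma},\qquad
\PP\bigl(v\in\Lambda_r(s),\ v_1/v_2\in I\bigr)\ll r^{-\sigma}K^{-\delta}.
$$
\end{Le}

Proof. Given $z$, the first event says that $\widetilde y\in\Lambda_r(g_{zh}^{-1}s)$. By Lemma \ref{count}(ii) its conditional probability is $\ll\min(r,Y^2)^{-\delta}\le r^{-\sigma}$. By (\ref{cont}) and (\ref{MR}), the event $v_1/v_2\in I$ forces $[z]$ to be within $O(1/K)$ of $I$. By Lemma \ref{count}(i) this has probability $\ll K^{-\delta}$. The lemma is proved.

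\medskip
Define
$$
\M=\max_q\ \E f\bigl(\Lambda_q(v)\bigr),
$$
where $q$ runs over the denominators occurring in $P_{Q,K}$.

\begin{Th}\label{sieve}
We have
$$
\int_{P_{Q,K}}|S_h(\theta)|^2\,d\theta\ll\frac{\M}{N}\,M^{2-2\delta}Q^{-\sigma}K^{-\delta}
=\frac{\M}{N}\,Q^{3-3\delta-\sigma}K^{2-3\delta}.
$$
\end{Th}

Proof. \emph{Separation of variables.} Let $u$ be the bottom row of $g_{x'}$. Then $\cn{xhy}=u\cdot v$, and the weight of $x$ is $\varphi\bigl((u/M)\cdot(\widetilde z/R)\bigr)$. The point $(u/M,\widetilde z/R)$ lies in a fixed box in $\mathbb R^4$. Extend the weight from this box to a smooth periodic function and expand it in a Fourier series. The coefficients have absolute sum $O(1)$, and each term is a function of $u$ times a function of $z$. Distinct pairs $(x',z)$ with $x'\in\U(M)$ give distinct words $x$. So it suffices to prove the bound for
$$
S^*(\theta)=M^{-2\delta}\sum_{u\in\Z^2}\alpha_u\,\E\bigl[\alpha'_{z,y}\,e(\theta\,u\cdot v)\bigr],
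$$
where the coefficients are bounded and $\alpha$ is supported on $\ll M^{2\delta}$ points with $|u|\ll M$.

\emph{Duality.} Let $\int_{P_{Q,K}}|\chi|^2=1$, and let $v'$ be an independent copy of $v$. The Cauchy--Schwarz inequality in $u$, followed by Poisson summation, gives for a large constant $C$
\begin{align*}
\Bigl|\int\chi S^*\Bigr|^2
&\ll M^{-2\delta}\sum_{u\in\Z^2}F\Bigl(\frac{u_1}{CM}\Bigr)F\Bigl(\frac{u_2}{CM}\Bigr)
\Bigl|\int\chi(\theta)\,\E\bigl[\alpha'_{z,y}\,e(\theta\,u\cdot v)\bigr]d\theta\Bigr|^2\\
&\ll M^{2-2\delta}\iint|\chi(\theta)\chi(\theta')|\ \PP\bigl(\|\theta v-\theta'v'\|\le1/M\bigr)\,d\theta\,d\theta'.
\end{align*}
The kernel is symmetric, and $2|\chi(\theta)\chi(\theta')|\le|\chi(\theta)|^2+|\chi(\theta')|^2$. It remains to prove that, for each $\theta\in P_{Q,K}$,
\begin{equation}\label{schur}
\int_{P_{Q,K}}\PP\bigl(\|\theta v-\theta'v'\|\le1/M\bigr)\,d\theta'\ll\frac{\M}{N}\,Q^{-\sigma}K^{-\delta}.
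\end{equation}

\emph{Counting.} Fix $\theta=a/q+\beta$ and $v$. Suppose that $\theta'=a'/q'+\beta'$ and $v'$ satisfy $\theta v-\theta'v'=k+O(1/M)$ with $k\in\Z^2$. Put
\begin{equation}\label{t}
t=aq'v-a'qv'-qq'k .
\end{equation}
Then
\begin{equation}\label{zeta}
\beta'v'=\zeta+O(1/M),\qquad\text{where }\ \zeta=\beta v+\frac{t}{qq'} .
\end{equation}
Both $\beta v$ and $\beta'v'$ are $O(K/M)$, so $|t|\ll Q^2K/M=\sqrt Q$. Also $t\equiv aq'v\pmod q$, so $t$ lies in $\Lambda=\Lambda_q(v)$. This lattice is covered by lines parallel to a shortest vector, spaced $q/\mu(\Lambda)$ apart, and $\mu(\Lambda)\ll\sqrt q$ by Minkowski's theorem. Hence $t$ lies on one of $O(1)$ lines, and there are $\ll f(\Lambda)$ choices for $t$.

Now fix $t$ as well. Since $av$ is primitive modulo $q$, the congruence $t\equiv aq'v$ determines $q'$ modulo $q$. As $Q\le q'<2Q$ and $q\ge Q$, it determines $q'$. Thus $\zeta$ and $s=(aq'v-t)/q$ are determined too. By (\ref{t}),
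\begin{equation}\label{s}
a'v'\equiv s\pmod{q'} .
\end{equation}
So $s$ is primitive modulo $q'$ and $v'\in\Lambda_{q'}(s)$.

Next, $v_1'/v_2'$ lies in a fixed interval of length $\ll1/K$. For bounded $K$ this is trivial. For large $K$ we have $|\beta'|\ge K/N$, and (\ref{zeta}) gives $|\zeta_2|\gg K/M$ and $\zeta_1-\zeta_2v_1'/v_2'\ll1/M$. Hence $v_1'/v_2'=\zeta_1/\zeta_2+O(1/K)$.

By Lemma \ref{joint}, $v'$ satisfies these two conditions with probability $\ll Q^{-\sigma}K^{-\delta}$. For each such $v'$, the congruence (\ref{s}) determines $a'$, and (\ref{zeta}) confines $\beta'$ to an interval of length $\ll1/(Mv_2')\ll1/N$. Summing over $t$ and averaging over $v$, we obtain (\ref{schur}). The theorem is proved.

\section{Estimate of the quantity $\M$}

\begin{Le}\label{first}
We have $\M\ll Q^{(1-\sigma)/2}$.
\end{Le}

Proof. Write a nonzero $t\in\Z^2$ as $js$, with $j\in\N$ and $s$ primitive. If $t\in\Lambda_q(v)$, then $v\in\Lambda_r(s)$ for $r=q/\gcd(q,j)\ge q/j$. By Lemma \ref{joint} this has probability $\ll(j/q)^\sigma$. So for any $T\ge1$,
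$$
\E\,\frac1{\mu(\Lambda_q(v))}\ll\frac1T+\sum_{j\le T}\Bigl(\frac jq\Bigr)^{\sigma}\sum_{0<|s|\le T/j}\frac1{j|s|}
\ll\frac1T+\frac T{q^\sigma}\sum_{j\ge1}j^{\sigma-2}.
$$
The series converges. Take $T=q^{\sigma/2}$ and multiply by $\sqrt q$. The lemma is proved.

\begin{Th}\label{minor}
If $\delta>11/14$, there is $\eta\in(0,1)$ such that, uniformly in $Q$, $K$ and $h$,
\begin{equation}\label{key}
\int_{P_{Q,K}}|S_h(\theta)|^2\,d\theta\ll\frac{1}{N(QK)^{\eta}} .
\end{equation}
\end{Th}

Proof. By Theorem \ref{sieve} and Lemma \ref{first}, the integral is
$$
\ll N^{-1}Q^{(7-9\delta)/2+6\varepsilon}K^{2-3\delta}.
$$
Here $(7-9\delta)/2<-1/28$ and $2-3\delta<-5/14$, so $\eta=1/30$ works. The theorem is proved.

\section{Definition and properties of the middle words}\label{middle}

Theorem \ref{T1} needs nothing beyond (\ref{key}). For Theorem \ref{T2} we have to choose $h$ well. Let $\Gamma(B)$ be the kernel of reduction modulo $B$ in $SL_2(\Z)$. We quote the following result.

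\begin{Th}\label{super}
Let a finite set $\Sigma\subset SL_2(\Z)$ generate a Zariski dense subgroup $H$. There are $B\in\N$ and $c>0$ such that, for every $q$, the image $H_q$ of $H$ modulo $q$ has two properties.

(i) $H_q$ contains the image of $\Gamma(B)$.

(ii) In a unitary representation of $H_q$ without nonzero invariant vectors, every unit vector is moved a distance at least $c$ by some element of $\Sigma$.
\end{Th}

Part (i) is strong approximation \cite{MVW,No}. Part (ii) is the expansion theorem of Bourgain and Varj\'u \cite[Theorem 1]{BV}, in its usual spectral form.

Fix two distinct letters $\ba,\bb\in\A$. The symmetric matrix $g_\ba$ has eigenvalues $\lambda>1$ and $-1/\lambda$, with orthonormal eigenvectors $\xi$ and $\xi'$. We take $\xi$ with positive coordinates. For a large integer $L$ put
$$
\br=\ba^L\quad(\text{a run of $L$ letters}),\qquad \ell(w)=\log(\xi^Tg_w\xi).
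$$
Each entry of $g_\br$ is the corresponding entry of $\lambda^L\xi\xi^T$ times $1+O(\lambda^{-2L})$. All the matrices $g_w$ are nonnegative. Hence, uniformly in all the words involved,
\begin{gather}
\ell(\ba w)=\ell(w\ba)=\ell(w)+\log\lambda,\label{l1}\\
\ell(w\br w')=\ell(w)+\ell(w')+L\log\lambda+O(\lambda^{-2L}),\label{l2}\\
\cn{x\br w\br y}=(e_2^Tg_x\xi)\,(\xi^Tg_ye_2)\,\lambda^{2L}e^{\ell(w)}\bigl(1+O(\lambda^{-2L})\bigr).\label{l3}
\end{gather}

Define the random \emph{mixing word}
$$
\bmix=m_1\br m_2\br\cdots\br m_L,
$$
where the $m_i$ are independent and uniform in $\{\ba^4\bb,\ \ba^2\bb\ba^2,\ \bb\ba^4\}$. By (\ref{l1}) these three words have the same value of $\ell$. So by (\ref{l2}),
\begin{equation}\label{l0}
\ell(\bmix)=\ell_0+O(\lambda^{-L}),\quad\text{where $\ell_0\ll L^2$ is not random.}
\end{equation}

Let $g_1,g_2,g_3$ be the matrices of the three words, and let $H$ be generated by $\Sigma=\{g_1^{-1}g_2,\ g_2^{-1}g_3\}$. We check that $H$ is Zariski dense. Put $D=g_\ba^2$ and $U=g_\ba^{-1}g_\bb=\left(\begin{smallmatrix}1&\bb-\ba\\0&1\end{smallmatrix}\right)$. The generators are $J=U^{-1}D^{-1}UD$ and $D^{-1}JD$. Their trace is $2+\ba^2(\bb-\ba)^2$, so they are hyperbolic. Suppose that they have the same pair of fixed points. Then $D$ preserves this pair, which must be the fixed pair of $D$. It is then also the fixed pair of $JD^{-1}=U^{-1}D^{-1}U$. So the translation $U$ preserves it, which is impossible. Thus $H$ is a nonelementary subgroup of $SL_2(\Z)$, and hence Zariski dense.

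Fix the number $B$ given for $H$ by Theorem \ref{super}. Let $\nu_q(d,n)$ be the multiplicative function of $q$ whose values at prime powers are
\begin{equation}\label{nu}
\nu_{p^j}(d,n)=\begin{cases}
c_{p^j}(d-n),&p^j\mid B,\\
-c_p(n)/(p^2-1),&p\nmid B,\ j=1,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}

\begin{Le}\label{mix}
There is $\rho=\rho(\A)\in[1/\lambda,1)$ such that, for all $q,n$ and all fixed words $w,w'$, the random integer $d=\cn{w\bmix w'}$ satisfies
$$
\E\,c_q(d-n)=\E\,\nu_q(d,n)+O(q^2\rho^L).
$$
\end{Le}

Proof. Let $\pi$ be the permutation representation of $GL_2(\Z)$ on functions on $(\Z/q\Z)^2$, with counting measure. Let $\mathcal E$ be the orthogonal complement of the $\Gamma(B)$-invariant functions. Since $\Gamma(B)$ is normal, $\mathcal E$ is invariant under $GL_2(\Z)$. By Theorem \ref{super}(i) it has no nonzero $H$-invariant vector. By part (ii), for each unit vector $\psi\in\mathcal E$, two of the three vectors $\pi(g_i)\psi$ are at least $c$ apart. Hence $\frac13\sum_i\pi(g_i)$ has norm at most some $\rho<1$ on $\mathcal E$, and we may assume $\rho\ge1/\lambda$. By independence, $\E\,\pi(g_{w\bmix w'})$ has norm at most $\rho^L$ on $\mathcal E$.

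Now take $\psi(s)=c_q(s_2-n)$, and let $\overline\psi$ be its average over $\Gamma(B)$. Then $\psi-\overline\psi$ lies in $\mathcal E$ and has norm at most $q^2$. Pair it with the image of the point mass at $e_2$ under $\E\,\pi(g_{w\bmix w'})$. This gives
$$
\bigl|\E\,(\psi-\overline\psi)(g_{w\bmix w'}e_2)\bigr|\le q^2\rho^L .
$$

It remains to see that $\overline\psi(s)=\nu_q(s_2,n)$ for primitive $s$. The $\Gamma(B)$-orbit of $s$ modulo $q$ consists of all vectors primitive modulo $q$ and congruent to $s$ modulo $\gcd(q,B)$. By the Chinese remainder theorem we may assume $q=p^j$. If $p^j\mid B$, the orbit is one point. If $p\nmid B$ and $j=1$, it consists of all nonzero vectors, and $\psi$ has sum $-\psi(0)=-c_p(n)$ on it. In the remaining cases the orbit is invariant under adding multiples of $p^{j-1}e_2$, and $\psi$ has mean zero under these shifts. This agrees with (\ref{nu}). The lemma is proved.

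\medskip
The matrices $g_w$ modulo $B$ form a subsemigroup of a finite group, and hence a group. Call it $\G$.

\begin{Le}\label{tune}
There is $C_1=C_1(\A)$ such that, for every real $\tau\ge C_1L^2$ and every $\gamma\in\G$, some word $\bt=\bt(\tau,\gamma)$ satisfies
$$
\ell(\bt)=\tau+O(\lambda^{-L}),\qquad g_\bt\equiv\gamma\pmod B .
$$
\end{Le}

Proof. We first ignore the congruence. Write $g_\bb\xi=\alpha\xi+\alpha'\xi'$. Here $\alpha>0$, and $\alpha'\ne0$ because $g_\bb\xi=\lambda\xi+(\bb-\ba)\xi_2e_2$. For $w_j=\bb\ba^{2j}\bb$ we have
$$
\ell(w_j)=2\log\alpha+2j\log\lambda+\omega_j,\qquad
\omega_j=\log\bigl(1+(\alpha'/\alpha)^2\lambda^{-4j}\bigr)\asymp\lambda^{-4j}.
$$
The greedy algorithm writes any number in $[0,\log\lambda)$ as
$$
\sum_{0\le j<L}n_j\omega_j+O(\lambda^{-4L}),\qquad n_j\in\{0,1,\ldots,C\},
$$
where $C=C(\A)$ is an integer. Apply this to the residue of $\tau-2CL\log\alpha$ modulo $\log\lambda$. Take $n_j$ copies of $w_j$ for each $j<L$, and add copies of $w_L$ until there are exactly $CL$ words. Join them by runs $\br$. By (\ref{l2}) the resulting word $w$ satisfies
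$$
\ell(w)\ll L^2,\qquad \ell(w)=\tau-k\log\lambda+O(L\lambda^{-2L})
$$
for some integer $k$. If $C_1$ is large, then $k\ge0$, and $\ell(\ba^kw)=\tau+O(\lambda^{-L})$.

To obtain the congruence, fix a word $z_\gamma$ in each class $\gamma$ and take $\bt=z_\gamma(\br w')^{|\G|}$. Then $g_\bt\equiv\gamma$ for every word $w'$, and
$$
\ell(\bt)=\ell(z_\gamma)+|\G|\bigl(L\log\lambda+\ell(w')\bigr)+O(\lambda^{-2L}).
$$
After enlarging $C_1$, the first part supplies a suitable $w'$. The lemma is proved.

\section{Estimate of the main term}

With a small constant $c_1>0$, put
$$
L=\lfloor c_1\sqrt{\log N}\rfloor,\qquad Q_0=\rho^{-L/5},\qquad \ell_1=\ell_0+3L\log\lambda .
$$
Choose $\gamma$ uniformly in $\G$. Choose $\tau$ uniformly among the $\asymp Q_0$ multiples of $1/(2Q_0)$ with $|\tau+\ell_1-\varepsilon\log N|\le C_2$, where $C_2$ is a large constant. If $c_1$ is small, all these $\tau$ exceed $C_1L^2$. Let $x,y,\bmix,\tau,\gamma$ be independent, and put
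$$
h=\br\,\bmix\,\br\,\bt(\tau,\gamma)\,\br,\qquad d=\cn{xhy}.
$$
By (\ref{l2})--(\ref{l0}) and Lemma \ref{tune}, we have $\cn h\asymp N^\varepsilon$ and
\begin{equation}\label{d0}
d=d_0+O(NQ_0^{-5}),\qquad d_0=(e_2^Tg_x\xi)\,(\xi^Tg_ye_2)\,e^{\tau+\ell_1}\asymp N .
\end{equation}
Note that $d_0$ depends neither on $\bmix$ nor on $\gamma$.

Define the cutoff to the major arcs and the main term by
$$
\Psi(\theta)=\sum_{q\le Q_0}\ \sum_{\substack{a\in\Z\\ \gcd(a,q)=1}}\max\Bigl(0,\,1-\frac N{Q_0}\Bigl|\theta-\frac aq\Bigr|\Bigr),
$$
\begin{equation}\label{main}
\mathcal R(n)=\int_0^1\Psi(\theta)\,\E\,e\bigl((d-n)\theta\bigr)\,d\theta
=\frac{Q_0}N\,\E\Bigl[F\Bigl(\frac{Q_0(d-n)}N\Bigr)\sum_{q\le Q_0}c_q(d-n)\Bigr].
\end{equation}
Let $\mathfrak B$ be the set of integers congruent modulo $B$ to an element of $\D_\A$.

\begin{Th}\label{major}
We have $\mathcal R(n)\gg1/(N\log N)$ for all but $O(NQ_0^{-1/4})$ integers $n\in\mathfrak B\cap[N/2,N]$.
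\end{Th}

Proof. Put $F_n=F(Q_0(d_0-n)/N)$. The function $F$ is Lipschitz, and the sum over $q$ in (\ref{main}) is $O(Q_0^2)$. Use (\ref{d0}) to replace $d$ by $d_0$ inside $F$, and then apply Lemma \ref{mix} to the average over $\bmix$. We get
\begin{equation}\label{main2}
N\mathcal R(n)=Q_0\,\E\Bigl[F_n\sum_{q\le Q_0}\nu_q(d,n)\Bigr]+O(Q_0^{-1}).
\end{equation}

For fixed $x$ and $y$, the values of $d_0$ form a geometric progression with ratio $e^{1/(2Q_0)}$. If $C_2$ is large, it starts below $N/2$ and ends above $N$. Its terms are $\gg N/Q_0$ apart, and one of them is within $N/(2Q_0)$ of $n$. Hence $\sum_\tau F_n\asymp1$, and so
\begin{equation}\label{arch}
Q_0\,\E F_n\asymp1 .
\end{equation}

By (\ref{nu}),
$$
\sum_{q\ge1}\nu_q(d,n)=B\cdot\mathbf 1_{\{d\equiv n\ (\mathrm{mod}\ B)\}}\prod_{p\nmid B}\Bigl(1-\frac{c_p(n)}{p^2-1}\Bigr).
$$
The product is at least $\prod_{p\mid n}(1-1/p)\gg1/\log N$. For fixed $x,y,\bmix,\tau$, the matrix $g_{xhy}$ modulo $B$ runs over $\G$ as $\gamma$ does. Since $n\in\mathfrak B$, the congruence $d\equiv n\pmod B$ has conditional probability at least $1/|\G|$.

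Also by (\ref{nu}), $|\nu_q(d,n)|\ll\gcd(q,n)/q^2$. Therefore (\ref{main2}) and (\ref{arch}) give
$$
N\mathcal R(n)\ge\frac c{\log N}-O\bigl(\Delta(n)+Q_0^{-1}\bigr),\qquad
\Delta(n)=\sum_{q>Q_0}\frac{\gcd(q,n)}{q^2}.
$$
Finally,
$$
\sum_{n\le N}\Delta(n)\le N\sum_{q>Q_0}q^{-2}\sum_{r\mid q}1\ll NQ_0^{-1/2}.
$$
So $\Delta(n)\le Q_0^{-1/4}=o(1/\log N)$ with $O(NQ_0^{-1/4})$ exceptions. The theorem is proved.

\section{Generalization of Theorem \ref{minor}}\label{gen}

This section is used only for Theorem \ref{T3}. It improves Lemma \ref{first}.

\begin{Le}\label{marg}
For every planar lattice $\Lambda$ and every $T\ge1$,
$$
\Phi(T):=\sum_{w\in W(T)}f(g_w\Lambda)\ll T^{2\delta}+T^{5/4}f(\Lambda).
$$
\end{Le}

Proof. Scale $\Lambda$ to have covolume $1$, and let $s$ be a shortest nonzero vector. Let $P\ge2$ and $w\in\U(P)$. The matrix $g_w^{-1}$ has norm $\ll P$. The second coordinate of $g_ws$ is $\cn w(r_ws_1+s_2)$, where $r_w\in[0,1]$ is the fraction of the reversed word. Hence
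$$
|g_ws|\gg P^{-1}\bigl(|s|+P^2|r_ws_1+s_2|\bigr).
$$
Distinct values of $r_w$ are $\gg P^{-2}$ apart, and each occurs at most twice. So $|\U(P)|\ll P^2$, and for $j\ge1$ only $O(j)$ words satisfy $P^2|r_ws_1+s_2|\le j|s|$. Indeed, if $|s_1|\ge|s_2|/2$, this confines $r_w$ to an interval of length $\ll j/P^2$; otherwise it forces $j\gg P^2$. It follows that
$$
\sum_{w\in\U(P)}|g_ws|^{-1}\ll|s|^{-1}P\log P .
$$
Vectors of $\Lambda$ not parallel to $s$ have length at least $1$, so their images have length $\gg1/P$. Thus every lattice $\Lambda$ satisfies
$$
\sum_{w\in\U(P)}f(g_w\Lambda)\le C(P\log P)f(\Lambda)+O(P^3),
$$
with $C$ independent of $P$. Fix $P$ so large that $CP\log P\le\frac12P^{5/4}$.

The words with $\cn w<P$ contribute $O(f(\Lambda))$ to $\Phi(T)$, which settles the case $T<P$. For $T\ge P$, cut the other words as $w=w'w''$ at level $P$, and apply the last inequality to each lattice $g_{w''}\Lambda$. This gives
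$$
\Phi(T)\le\tfrac12P^{5/4}\Phi(T/P)+O\bigl(T^{2\delta}+f(\Lambda)\bigr).
$$
Since $2\delta>5/4$, induction completes the argument. The lemma is proved.

\begin{Th}\label{minor2}
If $\delta>3/4$ and $8\varepsilon<4\delta-3$, then (\ref{key}) holds with some $\eta\in(0,1)$.
\end{Th}

Proof. We use the notation of Section \ref{basis} and the identity $\Lambda_q(gs)=g\Lambda_q(s)$ for $g\in GL_2(\Z)$. Cut $y=y'y''$ from the right at level $P=\min(\sqrt q,Y)$. There are $\ll P^{2\delta}$ choices for $y''$, and $\cn{y'}\ll Y/P$. The vector $s=\widetilde{y''}$ is primitive and has length $\asymp P$. A nonzero $t\in\Lambda_q(s)$ is either a multiple of $s$ or satisfies $|t\wedge s|\ge q\ge P^2$. In both cases $|t|\gg P$, so $f(\Lambda_q(s))\ll\sqrt q/P\le N^\varepsilon$.

Lemma \ref{marg}, applied to the sum over $y'$, now gives $\E f(\Lambda_q(\widetilde y))\ll N^\varepsilon$. Applying $g_h$ multiplies $f$ by $O(N^\varepsilon)$. Apply the lemma again, to the sum over $z$. Since $2\delta-5/4>1/4$, we obtain from (\ref{MR})
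$$
\M\ll1+R^{-1/4}N^{2\varepsilon}\le1+R^{-8\varepsilon}N^{2\varepsilon}\ll Q^{4\varepsilon}.
$$
By Theorem \ref{sieve}, the integral in (\ref{key}) is $\ll N^{-1}Q^{3-4\delta+8\varepsilon}K^{2-3\delta}$. Both exponents are negative. The theorem is proved.

\section{Proof of Theorems \ref{T1}--\ref{T3}}

If $\delta>11/14$, take $\varepsilon=10^{-4}$ and use Theorem \ref{minor}. For Theorem \ref{T3}, take $\varepsilon$ small enough for Theorem \ref{minor2}. In either case (\ref{key}) holds.

\emph{Formula (\ref{prop}).} Fix any word $h$ with $\cn h\asymp N^\varepsilon$. Summing (\ref{key}) over $Q$ and $K$ gives
$$
\sum_n\PP\bigl(\cn{xhy}=n\bigr)^2=\int_0^1|S_h(\theta)|^2\,d\theta\ll\frac1N .
$$
By the Cauchy--Schwarz inequality, $\cn{xhy}$ takes $\gg N$ values. They all lie in $\D_\A(CN)$, and (\ref{prop}) follows on rescaling $N$.

\emph{Formulas (\ref{dens}) and (\ref{mult}).} Now let $h$ and $d$ be random, as in (\ref{d0}). The sum $S(\theta)=\E\,e(d\theta)$ is an average of the sums $S_h(\theta)$, so it also satisfies (\ref{key}). Since $Q_0^3=o(N)$, the terms of $\Psi$ have disjoint supports. Hence on $P_{Q,K}$ we have
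$$
0\le1-\Psi\le\min(1,\,2QK/Q_0).
$$
Indeed, the upper bound is trivial for $q>Q_0$, and otherwise $1-\Psi\le N|\beta|/Q_0$. By Parseval's identity,
$$
\sum_n|\PP(d=n)-\mathcal R(n)|^2=\int_0^1|S|^2(1-\Psi)^2
\ll\frac1N\sum_{Q,K}\frac{(QK/Q_0)^{\eta/2}}{(QK)^{\eta}}\ll\frac1{NQ_0^{\eta/2}} .
$$
Together with Theorem \ref{major}, this shows that
\begin{equation}\label{good}
\PP(d=n)\gg\frac1{N\log N}
\end{equation}
for all $n\in\mathfrak B\cap[N/2,N]$ outside a set of size
$$
\ll NQ_0^{-1/4}+NQ_0^{-\eta/2}\log^2N\ll Ne^{-c\sqrt{\log N}}.
$$

If (\ref{good}) holds, then for some fixed $h$ there are $\gg(XY)^{2\delta}/(N\log N)$ pairs $(x,y)$ with $\cn{xhy}=n$. A word $xhy$ has length $O(\log N)$, so it arises from $O(\log N)$ pairs. A fraction arises from at most two words. The multiplicity of $n$ is therefore
$$
\gg N^{2\delta-1-2\varepsilon}/\log^2N,
$$
which exceeds $N^{2\delta-1.001}$ for large $N$.

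Let $\widetilde\D_\A$ be the set of $n\in\N$ whose multiplicity is at least $n^{2\delta-1.001}$. Then (\ref{mult}) holds, and
$$
\widetilde\D_\A\subseteq\D_\A\subseteq\mathfrak A_\A\subseteq\mathfrak B .
$$
The set $\mathfrak B$ is a nonempty union of residue classes modulo $B$, so it has $\gg N$ elements in $[N/2,N]$. We have shown that all but $O(Ne^{-c\sqrt{\log N}})$ of them lie in $\widetilde\D_\A$. This gives (\ref{dens}), and also the same formula with $\D_\A$ in place of $\widetilde\D_\A$. The theorems are proved.

\end{document}
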